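\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
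\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[$p$-adic Artin formalism over number fields]{$p$-adic Artin formalism for $\GL(2)$ over number fields, at regular and irregular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/K$ be an abelian extension of number fields, and let $p$ split completely in $F$. Let $\pi$ be a cohomological cuspidal representation of $\GL_2/K$, unramified above $p$ and with non-zero Hecke eigenvalues there. We prove that the small slope $p$-adic $L$-functions of the base-change of $\pi$ to $F$ satisfy Artin formalism. This holds for every refinement if $K$ is $\Q$ or a CM field, and for every balanced refinement in general. The case where $K=\Q$, $F$ is imaginary quadratic and $\pi$ is $p$-irregular is a theorem of Betina and Williams, proved using $p$-adic families. Our proof uses no families, and so applies over base fields where classical points are not expected to be dense. It rests on a rigidity theorem: taken together, the $p$-adic $L$-functions of the different refinements are determined, after a symmetrisation, by their values at finite order characters, however large their order of growth.
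\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a classical newform of weight $k+2\geq 2$ and level prime to $p$, and let $F$ be an imaginary quadratic field in which $p$ splits, with quadratic character $\eta$. The complex $L$-function of the base-change $f_F$ is the product of those of $f$ and $f\otimes\eta$. Betina and Williams \cite{BW} study the case where $f$ is \emph{$p$-irregular}, meaning that its Hecke polynomial at $p$ has a double root. They construct two- and three-variable $p$-adic $L$-functions over a Coleman family through $f$. From these they deduce the last of their three main theorems, the factorisation
\begin{equation}\label{eq:BW}
L_p^{\mathrm{cyc}}(f_F)=L_p(f)\,L_p(f\otimes\eta).
\end{equation}

The two sides of \eqref{eq:BW} interpolate the same numbers, but they grow too fast for this to imply equality. The proof in \cite{BW} therefore deforms $f$ to forms of large weight, where interpolation does suffice, and then specialises. The same route was taken for $p$-regular forms by Barrera Salazar and Williams \cite{BSW2}. They extended it to base-change from a totally real field to a CM field, assuming the non-abelian Leopoldt conjecture \cite{BSW3}. These arguments need a family with a dense set of classical points. When the base field has a complex place, such a family is not expected to exist in general \cite{CM}.

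In this paper we prove factorisations of this kind for one form at a time. The results apply:
\begin{itemize}
\item over an arbitrary base field, and to abelian extensions of any degree;
\item to $p$-regular and $p$-irregular forms alike;
\item to generalised eigenvectors, and to sums of refinements that are not base-changes.
\end{itemize}

\subsection{$p$-adic Artin formalism}
Let $K$ be a number field in which $p$ splits completely, and let $\cG_K$ be its narrow ray class group of conductor $p^\infty$. Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_2(\A_K)$, unramified above $p$, and normalised so that $s=1/2$ is a critical point. At each $v\mid p$ it has a weight $k_v\geq 0$ and an integrally normalised Hecke polynomial
\[
X^2-a_vX+b_v,\qquad \ord b_v=k_v+1 .
\]
A \emph{refinement} $\gamma=(\gamma_v)$ will mean a choice of roots with $\ord\gamma_v<k_v+1$. It has a $p$-adic $L$-function $L_p(\pi,\gamma)$, which is a distribution on $\cG_K$ (see \S\ref{sec:single}).

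Two places $v,v'\mid p$ are \emph{linked} if the maps from $\cO_v^\times=\Zp^\times=\cO_{v'}^\times$ to $\cG_K$ agree on an open subgroup. Suppose that all $a_v$ are non-zero. We call $\gamma$ \emph{balanced} if $\gamma_v/a_v=\gamma_{v'}/a_{v'}$ whenever $v,v'$ are linked non-ordinary places with $k_v=k_{v'}$ and $a_v^2/b_v=a_{v'}^2/b_{v'}$. Balanced refinements always exist, and the condition is empty at irregular places. If $K$ is $\Q$ or a CM field, then distinct places are never linked, so every refinement is balanced.

\begin{thmintro}\label{thm:A}
Let $F/K$ be an abelian extension of number fields, with $p$ split completely in $F$. Let $\pi$ be as above, with $a_v\neq 0$ for all $v\mid p$, and suppose that its base-change $\pi_F$ is cuspidal. Let $\gamma$ be a balanced refinement and $\gamma_F$ the induced refinement of $\pi_F$. Then for every continuous character $\chi:\cG_K\to\C_p^\times$,
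\[
L_p(\pi_F,\gamma_F)(\chi\circ N_{F/K})=c^\eps\prod_{\eta}L_p(\pi\otimes\eta,\gamma)(\chi).
\]
Here $\eta$ runs over the characters of $\mathrm{Gal}(F/K)$, and $c^\eps\neq0$ is a ratio of periods that depends on $\chi$ only through its sign $\eps$ at the real places.
\end{thmintro}

An irregular form has $a_v^2=4b_v\neq0$, so Theorem \ref{thm:A} contains \eqref{eq:BW}. It also applies, for instance, when $K$ is imaginary quadratic and $\pi$ is a Bianchi form that does not come from $\Q$.

The proof gives more than this (Theorem \ref{thm:artin}). We state the extra information for $K=\Q$. If $\pi$ is non-ordinary, there is a $p$-adic $L$-function $L_p(\pi,e)$ for every vector $e$ in the two-dimensional space $D$ of Iwahori-fixed vectors at $p$, and it is linear in $e$. Similarly $L_p(\pi_F,-)$ is defined on $D^{\otimes n}$, where $n=[F:\Q]$.

\begin{thmintro}\label{thm:B}
In Theorem \ref{thm:A}, let $K=\Q$ and let $\pi$ be non-ordinary. Then for every $e\in D$ and every $\chi$,
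\[
L_p(\pi_F,e^{\otimes n})(\chi\circ N_{F/\Q})=c^\eps\prod_\eta L_p(\pi\otimes\eta,e)(\chi).
\]
\end{thmintro}

For quadratic $F$ and distinct roots $\alpha,\beta$, polarising gives a formula for the two mixed refinements:
\[
L_p^{\mathrm{cyc}}(\pi_F,(\alpha,\beta))+L_p^{\mathrm{cyc}}(\pi_F,(\beta,\alpha))
=c^\eps\big[L_p(\pi,\alpha)L_p(\pi\otimes\eta,\beta)+L_p(\pi,\beta)L_p(\pi\otimes\eta,\alpha)\big].
\]
In the setting of \cite{BW}, the space $D^{\otimes2}$ is the four-dimensional generalised eigenspace of $f_F$. Theorem \ref{thm:B} extends \eqref{eq:BW} from the eigenline to all symmetric tensors in this space.

\subsection{Rigidity}
The $p$-adic $L$-functions of the different refinements of $\pi$ are not independent of one another. Together they form a linear map from a space $D=\bigotimes_{v\mid p}D_v$ of Iwahori-fixed vectors to distributions on $\cG_K$. This map satisfies a growth condition and a vanishing condition, both depending only on the components of $\pi$ above $p$. We say that such a map is \emph{of type $D$} (Definition \ref{def:type}).

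\begin{thmintro}\label{thm:C}
Suppose $a_v\neq0$ for all $v\mid p$. Any map of type $D$ that agrees with $L_p(\pi,-)$ at the finite order characters ramified at all $v\mid p$ agrees with it identically on every balanced refinement. If $K$ is $\Q$ or a CM field, the two maps are equal.
\end{thmintro}

The class of such maps is closed under products and under pushforward along norms. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} therefore all follow from one rigidity statement, Theorem \ref{thm:rigid}. To prove it, we restrict a hypothetical counterexample to smaller and smaller balls, rescale, and pass to a limit. The limit produces a subobject of a tensor product of symmetric powers of filtered $\varphi$-modules. The size of the local Galois images then gives a contradiction.

Several ingredients come from earlier work. The growth and vanishing conditions are modelled on those of Berger and Breuil \cite{BB}. The determinant argument of \S\ref{sec:onevar} follows the idea behind Perrin-Riou's theorem on universal norms \cite{PR} and Berger's proof of it \cite{Ber}; for a single form over $\Q$, Theorem \ref{thm:C} is essentially a case of that theorem. The bounded cohomology classes of \S\ref{sec:bounded} are built by the method of Spie{\ss} \cite{Spi}. The new steps are the limiting process, which lets us treat products of $p$-adic $L$-functions, and the argument in several variables.

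\subsection{The remaining cases}
One expects Artin formalism with no condition on $a_v$, on the refinement, or on the splitting of $p$. We do not prove this. In particular the rigidity theorem is false when $a_v=0$ (Remark \ref{rem:zero}). That case includes elliptic curves with supersingular reduction at a split prime $p\geq5$, and it needs further input, such as the families used in \cite{BSW2}.

\subsection*{Structure of the paper}
Section \ref{sec:classical} sets up the local data and the cohomology classes. Section \ref{sec:single} constructs the $p$-adic $L$-functions of all refinements at once, and shows that they are of type $D$. The rigidity theorem is proved in \S\ref{sec:rigid}, and the theorems above are deduced in \S\ref{sec:artin}.

\section{Local data and classical cohomology}\label{sec:classical}

\subsection{Basic notation}
Fix an isomorphism $\C\cong\overline{\Q}_p$, and normalise $\ord p=1$. Let $L/\Qp$ be a finite extension, enlarged when necessary, with ring of integers $\cO$. Write $\cD(X)$ for the $L$-valued locally analytic distributions on $X$, and $\ind$ for compact induction. Let $G=\GL_2$.

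In this section $F$ is any number field in which $p$ splits completely, and $q$ is its number of infinite places. The places $w\mid p$ correspond to the complex embeddings of $F$, and each gives a map $\iota_w:\Zp^\times\to\cG_F$. Let $\pi$ be a cuspidal automorphic representation of $G(\A_F)$ that is unramified above $p$ and contributes to cohomology with coefficients in $W^\vee$, where
\[
W=\bigotimes_{w\mid p}W_w,\qquad W_w=\Sym^{k_w}\otimes{\det}^{t_w-k_w},\qquad 0\leq t_w\leq k_w .
\]
The inequalities express that $s=1/2$ is critical. For a classical newform $f$ one can take $t_w=0$, and then $L(\pi,1/2)=L(f,1)$. We realise $W_w$ on the polynomials of degree at most $k_w$, with
\[
\big(\sm{x}{b}{0}{1}P\big)(z)=x^{t_w}P\big((z-b)/x\big).
\]
The vector $z^{t_w}$ is fixed by the matrices $\sm{x}{0}{0}{1}$.

\subsection{Iwahori-fixed vectors}\label{sec:local}
Fix $w\mid p$, and drop it from the notation where possible. The space $\pi_w^{\Iw}$ is two-dimensional, and carries the operators
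\[
U=\sum_{b\bmod p}\sm{p}{b}{0}{1},\qquad \varphi_w=p^{t}U .
\]
Let $X^2-a_wX+b_w$ be the characteristic polynomial of $\varphi_w$. Since $\pi$ is cohomological, $\pi_w\otimes W_w$ has $p$-adically unitary central character, $\ord b_w=k+1$, and $\ord a_w\geq0$. We call $w$ \emph{ordinary} if $\ord a_w=0$.

Let $D_w\subset\pi_w^{\Iw}$ be the part on which $\varphi_w$ has slopes less than $k+1$. If $w$ is ordinary, this is the unit eigenline. Otherwise it is the whole space, and both slopes are positive.

We use the Kirillov model of $\pi_w$ for the standard additive character $\psi$ of $\Qp$. An element $e\in\pi_w^{\Iw}$ is then a $\Zp^\times$-invariant function on $\Qp^\times$ supported in $\Zp$. Put
\[
\Fil_w=\{e\in D_w: e(1)=0\}.
\]
We have $(Ue)(y)=p\,e(py)$ for $y\in\Zp$, so an eigenvector cannot vanish at $1$. Thus $\Fil_w=0$ if $w$ is ordinary, and otherwise $\Fil_w$ is a line that is not $\varphi_w$-stable. Filter $D_w$ by
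\[
\Fil^0=D_w,\qquad \Fil^1=\dots=\Fil^{k+1}=\Fil_w,\qquad \Fil^{k+2}=0 .
\]
Then $D_w$ is an absolutely irreducible weakly admissible filtered $\varphi$-module. A refinement $\gamma$ corresponds to the vector $\bigotimes e_w$ with $\varphi_we_w=\gamma_we_w$ and $e_w(1)=1$.

For $e\in D_w$, define a linear map $\delta_e$ from locally constant functions on $\Zp$ to $\pi_w$ by
\[
\delta_e(\mathbf 1_{a+p^r\Zp})=\sm{p^r}{a}{0}{1}U^{-r}e .
\]
This is consistent by the definition of $U$, and it is $\Iw$-equivariant. Tensoring with $W_w$ gives a map $\widetilde\delta_e$ from locally polynomial functions of degree at most $k$ to $\pi_w\otimes W_w$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] For $a\in\Zp$, $r\geq 0$ and $0\leq i\leq k$,
\[
\widetilde\delta_{\varphi_w^re}\Big(\mathbf 1_{a+p^r\Zp}\cdot\big(\tfrac{z-a}{p^r}\big)^i\Big)=\sm{p^r}{a}{0}{1}(e\otimes z^i).
\]
\item[(ii)] Let $\theta$ be a character of $\Zp^\times$ of conductor $p^m>1$, extended by zero to $\Zp$. Then $\delta_{U^me}(\theta)=e(1)\,g_\theta$, where the function $g_\theta$ depends only on $\theta$.
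\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. For (ii), we have
\[
\delta_{U^me}(\theta)(y)=e(p^my)\sum_{a\in(\Z/p^m)^\times}\theta(a)\psi(ay).
\]
The first factor vanishes if $\ord y<-m$, and the Gauss sum vanishes if $\ord y>-m$. If $\ord y=-m$, the first factor is $e(1)$.
\end{proof}

For a character $\chi_w$ of $\Qp^\times$ whose restriction to $\Zp^\times$ is such a $\theta$, put $\tau(\chi_w)=\int g_\theta(y)\chi_w(y)\,d^\times y$. This is a Gauss sum depending only on $\chi_w$.

\subsection{Bounded cohomology classes}\label{sec:bounded}
Let $\Pi=\bigotimes_{w\mid p}(\pi_w\otimes W_w)$, a representation of $G(F\otimes\Qp)$ over $L$. We use two known local results.

First, each $\pi_w\otimes W_w$ has an invariant norm. If $w$ is ordinary, it embeds in the continuous induction of a unitary character. If not, it is a unitary twist of the locally algebraic vectors in the unitary Banach representation attached to an irreducible crystalline representation. See \cite{BB} for distinct roots, and \cite[Thm.~1.3]{CDP} in general.

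Second, by Vign\'eras \cite{Vig}, such a representation is spanned by a $G(\Qp)$-stable free $\cO$-module $\Theta_w$ with a resolution
\begin{equation}\label{eq:vig}
0\to\ind_{\cK_1}^{G(\Qp)}M_1\to\ind_{\cK_0}^{G(\Qp)}M_0\to\Theta_w\to0 .
\end{equation}
Here $\cK_0$ and $\cK_1$ are the stabilisers of a vertex and an edge of the tree, and the $M_i$ are finite free over $\cO$. Put $\Theta=\bigotimes\Theta_w$ and $B=\Hom_\cO(\Theta,\cO)\subset\Pi^\vee$. An element of $B$ is bounded on every $G(F\otimes\Qp)$-orbit in $\Pi$.

Let $\cK^p$ be the level of the new vector of $\pi$ away from $p$. For a $G(F\otimes\Qp)$-module $M$, put
\[
H^i(M)=\mathrm{Ext}^{i-1}_{G(F)^+}\Big(\mathrm{Div}^0(\mathbf P^1(F))\otimes\Z[G(\A_{F,f}^p)/\cK^p],\ M\Big).
\]
The Hecke operators away from $p$ act on these groups, and so does the group of signs $G(F)/G(F)^+$. If $M$ is coinduced from a module $M'$ over a compact open subgroup $\cK_p$, then Shapiro's lemma gives
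\[
H^i(M)=H^i_c(Y_{\cK^p\cK_p},M').
\]
Here $Y_{\cK}=G(F)\backslash G(\A_F)/\cK\,\cK_\infty^\circ\R_{>0}$ is viewed as an orbifold, and $\cK_\infty^\circ$ is a maximal connected compact subgroup at infinity. In particular, a class in $H^q(\Pi^\vee)$ gives a $G(F\otimes\Qp)$-equivariant map
\begin{equation}\label{eq:ES}
\bigotimes_{w\mid p}\pi_w\longrightarrow\varinjlim_{\cK_p}H^q_c(Y_{\cK^p\cK_p},W^\vee).
\end{equation}

\begin{proposition}\label{prop:class}
For each sign $\eps$, there is a class $\kappa^\eps\in H^q(B)\otimes_\cO L$ for which \eqref{eq:ES} is a non-zero multiple of the Eichler--Shimura map of sign $\eps$.
\end{proposition}

\begin{proof}
The module $\ind_{G(\Zp)}^{G(\Qp)}L$ is free over the spherical Hecke algebra, and $\pi_w$ is its quotient by a maximal ideal. So $\Pi$ has a Koszul resolution by copies of $\ind_{\cK_p}W$, with $\cK_p=G(\cO_F\otimes\Zp)$. The $\pi$-part of $H^*_c(Y_{\cK^p\cK_p},W^\vee)^\eps$ vanishes below degree $q$, and is a line in degree $q$ \cite{Hid}. The spectral sequence of the resolution therefore identifies the $\pi$-part of $H^q(\Pi^\vee)^\eps$ with this line. For a generator, \eqref{eq:ES} is a non-zero multiple of the Eichler--Shimura map on the spherical vector, and hence on all vectors.

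It remains to see that $H^q(B)\otimes L\to H^q(\Pi^\vee)$ is bijective. The tensor product of the sequences \eqref{eq:vig} is a finite $\cO$-split resolution of $\Theta$. So we may replace $\Theta$ by a module induced from a finite free $\cO$-module over an open subgroup that is compact modulo the centre. The groups $H^i$ are then finite sums of $\mathrm{Ext}$ groups over groups that are virtually the product of an arithmetic group and a finitely generated abelian group. Over each of these, $\mathrm{Div}^0(\mathbf P^1(F))$ has a resolution by finitely generated free modules, by Borel--Serre. The $\mathrm{Ext}$ groups thus commute with $\otimes_\cO L$.
\end{proof}

\section{The $p$-adic $L$-functions of a single form}\label{sec:single}

\subsection{Distributions of type $D$}\label{sec:type}
Let $E$ be a finite-dimensional $L$-vector space with an automorphism $\varphi$. Let $\nu:E\to\cD(\Zp^r)$ be linear, written $e\mapsto\nu_e$. For $a\in\Zp^r$ and $s\geq0$, the \emph{rescaling} $\nu^{a,s}$ is defined by
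\[
\nu^{a,s}_e(g)=\int_{a+p^s\Zp^r}g\Big(\frac{z-a}{p^s}\Big)\,d\nu_{\varphi^se}.
\]
Let $\|\nu\|$ be the supremum of the $|\nu^{a,s}_e(z^{\mathbf n})|$, over all $a$ and $s$, all monomials $z^{\mathbf n}$, and all $e$ in a fixed basis. We call $\nu$ \emph{tempered} if $\|\nu\|<\infty$. We have $(\nu^{a,s})^{b,s'}=\nu^{a+p^sb,\,s+s'}$, so $\|\nu^{a,s}\|\leq\|\nu\|$.

Now fix a number field $K$ in which $p$ splits completely, and a finite set $S$. Suppose that each $w\in S$ is given a local datum $(D_w,\varphi_w,\Fil_w,k_w,t_w)$ as in \S\ref{sec:local}, and a place of $K$ above $p$. Several $w$ may have the same place. Write $\iota_w:\Zp^\times\to\cG_K$ for the corresponding map, and put
\[
D=\bigotimes_{w\in S}D_w,\qquad\varphi=\bigotimes_{w\in S}\varphi_w,\qquad J_w=\{-t_w,\dots,k_w-t_w\}.
\]
For $\mathbf m\in\Z^S$, put $\varphi^{\mathbf m}=\bigotimes\varphi_w^{m_w}$.

\begin{definition}\label{def:type}
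A linear map $\mu:D\to\cD((\Zp^\times)^S)$ is \emph{of type $D$} if it is tempered as a map to $\cD(\Zp^S)$, and satisfies the following condition.
\begin{itemize}
\item[(V)] Let $\theta=(\theta_w)$ be a continuous character of $(\Zp^\times)^S$, and let $w\in S$. Suppose that $\theta_w$ is $z^j$ times a finite order character of conductor $p^m>1$, with $j\in J_w$. Then $\mu_e(\theta)=0$ for all $e\in\varphi_w^m\Fil_w\otimes\bigotimes_{w'\neq w}D_{w'}$.
\end{itemize}
A linear map $D\to\cD(\cG_K)$ is \emph{of type $D$} if it is a finite sum of translates of pushforwards of such maps along $\prod_w\iota_w$.
\end{definition}

The following lemma is clear from the definition.

\begin{lemma}\label{lem:ops}
The maps $D\to\cD(\cG_K)$ of type $D$ form a vector space that is stable under translation, and hence under projection to a sign. The convolution of maps of types $D$ and $D'$ is of type $D\otimes D'$, with index set $S\sqcup S'$. If $p$ splits completely in an extension $F/K$, then pushforward along $N_{F/K}:\cG_F\to\cG_K$ preserves the type.
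\end{lemma}

\subsection{The $p$-adic $L$-function}
Let $F$ and $\pi$ be as in \S\ref{sec:classical}, and let $S$ be the set of places of $F$ above $p$.

\begin{theorem}\label{thm:Lp}
There is a map $L_p(\pi,-):D\to\cD(\cG_F)$ of type $D$, and there are periods $\Omega_\pi^\eps\in\C^\times$, with the following property. If $\chi$ has finite order, sign $\eps$ and conductor exponents $m_w\geq1$, and $e=\bigotimes e_w$, then
\begin{equation}\label{eq:interp}
L_p(\pi,\varphi^{\mathbf m}e)(\chi)=\prod_{w\mid p}\Big(p^{t_wm_w}\tau(\chi_w)\,e_w(1)\Big)\cdot\frac{L(\pi\otimes\chi,1/2)}{\Omega_\pi^\eps}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta\in B$ and $e\in D$. Then $\beta\circ\widetilde\delta_e$ is a functional on the functions on $\Zp^S$ that are locally polynomial of degree at most $k_w$ in each $z_w$. By Lemma \ref{lem:local}(i), its rescaled moments are bounded, with independent radii in the different variables. Moreover $p^{(k_w+1)r}\varphi_w^{-r}\to0$ on $D_w$ as $r\to\infty$. We apply the theorem of Amice--V\'elu and Vi\v{s}ik \cite{AV,Vis} in each variable. It shows that these functionals extend uniquely to distributions whose rescaled moments of all degrees are bounded.

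Multiply by $\prod z_w^{t_w}$ and restrict to $(\Zp^\times)^S$. The result is a tempered map $\mu(\beta)$. To check (V), let $\theta_w$ and $e$ be as in that condition. By Lemma \ref{lem:local}(ii), $\widetilde\delta_e$ kills $z_w^{t_w}\theta_w(z_w)\,g$ for every locally polynomial function $g$ of the other variables, of the allowed degrees. By the uniqueness of the extension, the distribution kills this product for every locally analytic $g$. So $\mu(\beta)$ is of type $D$. The map $\beta\mapsto\mu(\beta)$ is equivariant for $x\in(\Zp^\times)^S$, acting on $B$ through $\sm x001$ and on distributions by translation.

Let $F_\infty^1$ be the maximal connected compact subgroup of $(F\otimes\R)^\times$, and put
\[
C=F^\times\backslash\A_F^\times/\widehat\cO_F^\times F_\infty^1 .
\]
This is a union of copies of $\cO_{F,+}^\times\backslash\R^q$, indexed by ideles representing the narrow class group. Take the image of $\sum_\eps\kappa^\eps$ in $H^q_c(Y_{\cK^p\Iw},B)\otimes L$. Pull it back along the proper map $C\to Y_{\cK^p\Iw}$ given by $x\mapsto\sm x001$, apply $\beta\mapsto\mu(\beta)$, and integrate. Each component of $C$ gives an element of the $\cO_{F,+}^\times$-coinvariants of the space of maps of type $D$. Push these forward to $\cG_F$, where $\cO_{F,+}^\times$ has trivial image. Then translate by the representing ideles, and add. The sum is of type $D$.

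By Proposition \ref{prop:class}, its value at $e$ and a finite order character $\chi$ is, up to a constant depending on the sign, the Hecke integral of a cusp form in $\pi$ against $\chi$. This cusp form is new away from $p$, and has component $\delta_{e_w}(\chi_w)$ at $w\mid p$. The integral is a product of local zeta integrals. The archimedean factor is a non-zero constant depending only on the sign \cite{Hid}. The factors above $p$ are given by Lemma \ref{lem:local}(ii). The other factors give a constant times $\chi(\mathfrak d)^{-1}L(\pi\otimes\chi,1/2)$, where $\mathfrak d$ is the different, which is prime to $p$. We define $L_p(\pi,-)$ by translating by $\mathfrak d$, and obtain \eqref{eq:interp}.
\end{proof}

\begin{remark}\label{rem:usual}
For a refinement $\gamma$, this is the usual $p$-adic $L$-function of overconvergent cohomology \cite{Wil,BSW1,BH,BW}, up to the choice of periods and a translation. Indeed, the extension of $\beta\circ\widetilde\delta_e$ defines an $\Iw$-equivariant map from $B$ to the locally analytic distributions on $\Zp^S$ of the weight of $\pi$. Let $\Phi_e$ be the image of $\sum\kappa^\eps$ under this map. It lifts the classical class of $e$. By Lemma \ref{lem:local}(i), the normalised Hecke operator at $w$ sends $\Phi_e$ to $\Phi_{\varphi_we}$. By the control theorem \cite[Thm.~9.7]{BSW1}, $\Phi_e$ is thus the unique small slope lift. The integral over $C$ is its Mellin transform. If $F$ is $\Q$ or imaginary quadratic, this is evaluation at $\{0\to\infty\}$.
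\end{remark}

\section{Rigidity}\label{sec:rigid}

\subsection{Statement and first reductions}\label{sec:statement}
We return to the general setting of \S\ref{sec:type}, and assume that $a_w\neq0$ for all $w\in S$.

Call two non-ordinary elements $w,w'\in S$ \emph{similar} if $k_w=k_{w'}$ and $a_w^2/b_w=a_{w'}^2/b_{w'}$. Each line $\Fil_w$ is spanned by a cyclic vector. So $w$ and $w'$ are similar exactly when $k_w=k_{w'}$ and some isomorphism $D_w\cong D_{w'}$ takes $\Fil_w$ to $\Fil_{w'}$ and $\varphi_w$ to a unit multiple of $\varphi_{w'}$. The unit must be $a_w/a_{w'}$, so the isomorphism is unique up to a scalar. We use such isomorphisms to identify the spaces $D_w$ in a similarity class.

Call $w,w'$ \emph{equivalent} if they are similar and $\iota_w=\iota_{w'}$ on an open subgroup. Let $I$ be the set of equivalence classes. For $i\in I$, write $D_i$ for the common space and $n_i$ for the size of the class. Define
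\[
E=\bigotimes_{i\in I}\Sym^{n_i}D_i\ \otimes\bigotimes_{w\text{ ordinary}}D_w\ \subset\ D,
\]
where $\Sym$ denotes symmetric tensors. This is a direct summand of the filtered $\varphi$-module $D$, so it is weakly admissible (see \cite{CF}). It satisfies $\Fil^0E=E\neq\Fil^1E$.

\begin{theorem}\label{thm:rigid}
Assume that $a_w\neq0$ for all $w$, and that $t_w=t_{w'}$ for equivalent $w,w'$. Let $\cL:D\to\cD(\cG_K)$ be of type $D$. Suppose that $\cL_e(\chi)=0$ for all $e\in E$ and all finite order $\chi$ with $\chi\circ\iota_w\neq1$ for every $w\in S$. Then $\cL_e=0$ for all $e\in E$.
\end{theorem}

Write $\cG_K=\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma=\Zp^r$. The $\Gamma$-component of $\iota_w(z)$ is $\log(z)\,u_w$ for some $u_w\in\Qp^r$. The cyclotomic character gives a linear form that takes the value $1$ on every $u_w$. Hence $u_w\neq0$, and two of the $u_w$ are either equal or linearly independent. They are equal exactly when the $\iota_w$ agree on an open subgroup.

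Fix a character $\omega$ of $\Delta$, and let $\mu:E\to\cD(\Gamma)$ be the pushforward of $\omega\cL$. It suffices to prove that $\mu=0$.

\begin{lemma}
The map $\mu$ is tempered.
\end{lemma}

\begin{proof}
Let $\iota(z)=\sum\log(z_w)u_w$. There is an $s_0$ with the following property. For every $b\in(\Zp^\times)^S$ and $s\geq0$, the character $\omega$ is constant on $b+p^{s+s_0}\Zp^S$, and $p^{-s}(\iota(b+p^{s+s_0}y)-\iota(b))$ is a convergent power series in $y$ with coefficients in $\Gamma$. Let $\mu'$ be one of the maps on $(\Zp^\times)^S$ from which $\cL$ is built. Its contribution to a moment of $\mu^{a,s}_e$ is then an integral combination of moments of the $(\mu')^{b,s+s_0}_{\varphi^{-s_0}e}$. These are bounded.
\end{proof}

For a distribution $\nu_e$ on $\Gamma$, the function $\xi\mapsto\nu_e(\xi)$ is rigid analytic on the polydisc of characters of $\Gamma$. Orthogonality of characters gives
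\begin{equation}\label{eq:trace}
\nu^{a,s}_e(\xi')=p^{-rs}\sum_{\xi^{p^s}=\xi'}\xi(a)^{-1}\,\nu_{\varphi^se}(\xi).
\end{equation}

Let $l_w\in\Z$ be such that $p^{l_w}u_w$ is a primitive vector of $\Gamma$. Call a finite order character $\zeta$ of $\Gamma$ \emph{generic} if $\zeta(p^{l_w}u_w)\neq1$ for all $w$. In that case define $\mathbf m(\zeta)\in\Z^S$ by requiring that $\zeta(p^{l_w}u_w)$ has order $p^{m_w(\zeta)-l_w}$. The operator $\varphi^{\mathbf m(\zeta)}$ preserves $E$. Call a surjection $\ell:\Gamma\to\Zp$ \emph{generic} if $\ell(u_w)\neq0$ for all $w$.

\begin{definition}
Let $\cS$ be the space of tempered maps $\nu:E\to\cD(\Gamma)$ satisfying:
\begin{itemize}
\item[(Z)] for every generic $\zeta$, every $h\geq0$ and every $e\in\Fil^hE$, the function $\nu_{\varphi^{\mathbf m(\zeta)}e}$ vanishes at $\zeta$ to order at least $\max(h,1)$.
\end{itemize}
\end{definition}

If $\zeta$ is generic and $\xi^{p^s}=\zeta$, then $\xi$ is generic and $m_w(\xi)=m_w(\zeta)+s$. So by \eqref{eq:trace}, $\cS$ is stable under rescaling. It is also stable under pushforward by the scalars $\Zp^\times$.

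\subsection{Passing to a limit}
Condition (V) provides $k_w+1$ distinct zeros for each $w$. Under rescaling they merge into the multiple zeros of condition (Z).

\begin{proposition}\label{prop:limit}
If $\mu\neq0$, then $\cS\neq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: moments of bounded degree control the norm.} Choose $d$ with $|p|^{d+1}\|\varphi^{-1}\|<1$. Define $\|\nu\|_d$ like $\|\nu\|$, using only monomials of degree at most $d$. For tempered $\nu$ we have
\[
\nu_e(z^{\mathbf n})=\sum_{a\bmod p}\nu^{a,1}_{\varphi^{-1}e}\big((a+pz)^{\mathbf n}\big).
\]
Expand this, and apply it to every rescaling of $\nu$. We get
\[
\|\nu\|\leq\|\varphi^{-1}\|\max\big(\|\nu\|_d,\ |p|^{d+1}\|\nu\|\big),
\]
and so $\|\nu\|\leq\|\varphi^{-1}\|\cdot\|\nu\|_d$.

\emph{Step 2: construction of the limit.} For each $N$, some $\mu^{a,N}$ is non-zero. By Step 1, it has a further rescaling $\mu^{a_N,s_N}$, with $s_N\geq N$, that has a moment of degree at most $d$ and of size at least $\|\mu^{a,N}\|/(2\|\varphi^{-1}\|)$. Divide $\mu^{a_N,s_N}$ by this moment, and call the result $\nu^{(N)}$. Then $\|\nu^{(N)}\|\leq2\|\varphi^{-1}\|$, and one of a fixed finite list of moments of $\nu^{(N)}$ equals $1$.

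As $L$ is locally compact, we can pass to a subsequence along which every moment of every rescaling converges. The limit is a tempered map $\nu\neq0$.

\emph{Step 3: the zeros of the rescalings.} Fix a generic $\zeta$ and a generic $\ell$. The space $E$ has a basis, adapted to its filtration, that consists of symmetrised pure tensors. Let $e$ be such a basis vector. It is a sum of pure tensors, each of which has exactly $d_i$ factors in $\Fil_w$ among the $w$ in the class $i$. Its filtration degree is $h=\sum_id_i(k_i+1)$. For $x$ in a small fixed disc about $0$, put
\[
f_{a,s}(x)=\mu^{a,s}_{\varphi^{\mathbf m(\zeta)}e}\big(\zeta\exp(x\ell)\big).
\]

Let $s$ be large, and suppose that $\xi^{p^s}=\zeta\exp(x\ell)$. For $y\in p^{s+l_w}\Zp$ we have
\[
\xi(yu_w)=\zeta(p^{l_w}u_w)^{y/p^{s+l_w}}\exp\big(yp^{-s}x\ell(u_w)\big).
\]
So if $x\ell(u_w)=p^sj$ with $j\in\Z$, then $\omega\xi\circ\iota_w$ is $z^j$ times a finite order character of conductor $p^{m_w(\zeta)+s}$.

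Consider one pure tensor $e'$ occurring in $e$, and one of the maps $\mu'$ from which $\cL$ is built. Suppose that $e'_w\in\Fil_w$ and $x\ell(u_w)\in p^sJ_w$. By (V), the function $\mu'_{\varphi^s\varphi^{\mathbf m(\zeta)}e'}$ vanishes on the coordinate hyperplane $\theta_w=\omega\xi\circ\iota_w$ in the character space of $(\Zp^\times)^S$. For different $w$ these hyperplanes are transverse, so the orders of vanishing add. Equivalent elements of $S$ have the same $u_w$ and the same $J_w$, so the total does not depend on $e'$.

Now use \eqref{eq:trace}, noting that $\xi\mapsto\xi^{p^s}$ is \'etale. It follows that $f_{a,s}$ is divisible by
\[
Q_s(x)=\prod_{i\in I}\ \prod_{j\in J_i}\Big(x-\frac{p^sj}{\ell(u_i)}\Big)^{d_i}.
\]
This polynomial has degree $h$. In addition $f_{a,s}(0)=0$, by \eqref{eq:trace} and the hypothesis on $\cL$.

\emph{Step 4: the limit satisfies} (Z). The functions
\[
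\nu^{(N)}_{\varphi^{\mathbf m(\zeta)}e}\big(\zeta\exp(x\ell)\big)=\sum_{n\geq0}\frac{x^n}{n!}\,\nu^{(N)}_{\varphi^{\mathbf m(\zeta)}e}(\zeta\ell^n)
\]
are uniformly bounded on the disc, and converge coefficientwise to the same function for $\nu$. By Step 3, for large $N$ they vanish at $0$ and are divisible by $Q_{s_N}$. The quotients are uniformly bounded, since the Gauss norm is multiplicative. As $Q_{s_N}\to x^h$, the limit vanishes at $0$ to order at least $\max(h,1)$. The generic $\ell$ form a Zariski-dense set of directions, so (Z) follows.
\end{proof}

\subsection{Distributions in one variable}\label{sec:onevar}
Write $t_N$ for the valuation of $\det\varphi$, and $t_H$ for the sum of the jumps of the filtration.

\begin{proposition}\label{prop:onevar}
Let $(E',\varphi,\Fil)$ be a weakly admissible filtered $\varphi$-module with $\Fil^0E'=E'\neq\Fil^1E'$. Let $\cT$ be a space of tempered maps $E'\to\cD(\Zp)$, stable under rescaling and under pushforward by $\Zp^\times$. Suppose that for all $\nu\in\cT$, all large $m$ and all $e\in\Fil^hE'$, the function $\nu_{\varphi^me}$ vanishes to order at least $\max(h,1)$ at every character of order $p^m$. Then
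\[
Z=\bigcap_{\nu\in\cT}\ker\nu
\]
is a non-zero weakly admissible subobject of $E'$.
\end{proposition}

\begin{proof}
If $e\in Z$, then $\nu^{a,1}_e=0$ for all $a$ and $\nu$, so $\nu_{\varphi e}=0$. Thus $Z$ is $\varphi$-stable. We may assume that $\rho=\dim E'/Z$ is positive.

Let $\mathcal M$ be the fraction field of the ring of analytic functions on the disc of characters. The group $\Zp^\times$ acts on $\mathcal M$. An invariant function is constant on an infinite compact orbit, so the fixed field is $L$. The common kernel in $\mathcal M\otimes E'$ of the $\nu\in\cT$ is stable under $\Zp^\times$. It is therefore defined over $L$, and so equals $\mathcal M\otimes Z$.

Choose $e_i\in\Fil^{h_i}E'$, for $1\leq i\leq\rho$, lifting a basis of $E'/Z$ adapted to the quotient filtration. By the previous paragraph, there are $\nu_1,\dots,\nu_\rho\in\cT$ with
\[
g=\det\big((\nu_j)_{e_i}\big)_{i,j}\neq0 .
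\]
Replacing each $e_i$ by $\varphi^me_i$ multiplies $g$ by $\det(\varphi\mid E'/Z)^m$. This has two consequences.

First, $g$ vanishes to order at least $\sum_i\max(h_i,1)$ at all but finitely many characters of finite order.

Second, $g$ corresponds to a distribution of order $t_N(E'/Z)$. Indeed, a rescaled moment of a convolution $\nu_{\varphi^se}*\nu'_{\varphi^se'}$ on $a+p^s\Zp$ is an integral combination of products of moments of $\nu_e^{b,s}$ and $(\nu')^{a-b,s}_{e'}$. So the rescaled moments of $\det(\varphi\mid E'/Z)^sg$ at level $s$ are bounded.

By \cite{AV,Vis}, a non-zero distribution of order $t$ cannot vanish to order greater than $t$ at all finite order characters. Multiplication by a polynomial removes the finitely many exceptions. Hence
\[
t_H(E'/Z)=\sum_ih_i\leq\sum_i\max(h_i,1)\leq t_N(E'/Z)\leq t_H(E'/Z),
\]
where the last inequality is weak admissibility of $E'$. So equality holds throughout. This shows that $Z$ is weakly admissible, and that no $h_i$ is zero. As $\Fil^1E'\neq E'$, we get $Z\neq0$.
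\end{proof}

\subsection{Subobjects of $E$}
The Lie algebra $\fh=\bigoplus_{i\in I}\mathfrak{sl}(D_i)$ acts absolutely irreducibly on $E$. Let $\fh_0\subset\fh$ consist of the $(X_i)$ such that $X_i=X_{i'}$ whenever $i$ and $i'$ are similar. We will use Ribet's lemma \cite{Rib}: a subalgebra of a finite sum of simple Lie algebras that surjects onto each factor, and onto each pair of factors, is the whole sum.

\begin{lemma}\label{lem:sub}
Every weakly admissible subobject of $E$ is stable under $\fh_0$.
\end{lemma}

\begin{proof}
By \cite{CF}, weakly admissible filtered $\varphi$-modules form a tensor category equivalent to that of crystalline representations of $G_{\Qp}$. Choose one $D_w$ in each similarity class, and let $V_1,\dots,V_g$ be the corresponding representations. They are absolutely irreducible, and each has distinct Hodge--Tate weights.

Suppose that the Zariski closure of the image in $\GL(V_j)$ does not contain $\mathrm{SL}(V_j)$. Its identity component is then a non-central torus, so $V_j\cong V_j\otimes\eta$ for a non-trivial quadratic character $\eta$. As a subrepresentation of $V_j^\vee\otimes V_j$, the character $\eta$ is crystalline, hence unramified. This forces $a_w=-a_w$, contrary to our assumption.

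Next let $j\neq j'$. Suppose that the image is not dense in $\mathrm{PGL}(V_j)\times\mathrm{PGL}(V_{j'})$. By Goursat's lemma, $V_{j'}$ is a twist of $V_j$ by a character, which is again crystalline. The lowest jump of both filtrations is $0$, so the character is unramified. The two classes are then similar, which is a contradiction.

By Ribet's lemma, the Zariski closure of the image in $\prod\GL(V_j)$ contains $\prod\mathrm{SL}(V_j)$. Up to an unramified twist, $D$ corresponds to a representation $\bigotimes_jV_j^{\otimes N_j}$. By Schur--Weyl duality, each of its subrepresentations is the image of a linear combination of permutations of equal factors. The same is therefore true of each weakly admissible subobject of $D$. These permutations commute with $\fh_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
By Proposition \ref{prop:limit}, it is enough to show that $\cS=0$. For a linear form $\ell$ on $\Gamma$, put
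\[
Z(\ell)=\{e\in E:\ \nu_e(\ell^n)=0\text{ for all }\nu\in\cS\text{ and all }n\geq0\}.
\]
The defining equations are polynomial in $\ell$. So $\ell\mapsto Z(\ell)$ is a morphism to a Grassmannian on some non-empty Zariski-open set $O$ of linear forms.

Let $\ell$ be a generic surjection, and put $\mathbf c(\ell)=(\ord\ell(u_w))_w$. Then $Z(\ell)$ is the common kernel of the space $\cT=\ell_*\cS$. We check the hypotheses of Proposition \ref{prop:onevar}. The elements of $\cT$ are tempered, and $\cT$ is stable under $\Zp^\times$. It is stable under rescaling because
\[
(\ell_*\nu)^{a,s}=\sum_b\ell_*(\nu^{b,s}),
\]
where $b$ runs over $\ell^{-1}(a)$ modulo $p^s\ker\ell$. If $\zeta_0$ is a character of $\Zp$ of large order $p^m$, then $\zeta=\zeta_0\circ\ell$ is generic and $\varphi^{\mathbf m(\zeta)}=\varphi^m\varphi^{-\mathbf c(\ell)}$. So (Z) gives the required vanishing for the filtration $\varphi^{-\mathbf c(\ell)}\Fil^\bullet E$. The operator $\varphi^{\mathbf c(\ell)}$ identifies this filtered $\varphi$-module with $E$.

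Proposition \ref{prop:onevar} and Lemma \ref{lem:sub} now show that $Z(\ell)$ is non-zero and is stable under
\[
\fh_{\mathbf c}=\varphi^{-\mathbf c}\,\fh_0\,\varphi^{\mathbf c},\qquad\mathbf c=\mathbf c(\ell).
\]
For each value $\mathbf c$ that occurs, the generic $\ell$ with $\mathbf c(\ell)=\mathbf c$ form a $p$-adically open set, which is Zariski-dense. Stability under $\fh_{\mathbf c}$ is a closed condition. Hence for \emph{every} $\ell\in O$, the space $Z(\ell)$ is non-zero and is stable under the Lie algebra $\fh'$ generated by all these $\fh_{\mathbf c}$.

We claim that $\fh'=\fh$. Each $\fh_{\mathbf c}$ surjects onto each factor of $\fh$, and onto each pair of factors that are not similar. Let $i\neq i'$ be similar. They are not equivalent, so $u_i$ and $u_{i'}$ are linearly independent. Thus $c_i(\ell)-c_{i'}(\ell)$ takes every integer value. The image of $\fh_{\mathbf c}$ in $\mathfrak{sl}(D_i)\oplus\mathfrak{sl}(D_{i'})$ is the graph of conjugation by $\varphi_i^{c_i-c_{i'}}$, which is a maximal subalgebra. Since $\varphi_i$ is not scalar, two consecutive exponents give different graphs. So $\fh'$ surjects onto this pair too, and the claim follows from Ribet's lemma.

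As $E$ is irreducible under $\fh$, we get $Z(\ell)=E$ for all $\ell\in O$. The powers of these $\ell$ span the polynomials on $\Gamma$, and these are dense in the locally analytic functions. Hence $\cS=0$. \qed

\section{$p$-adic Artin formalism}\label{sec:artin}

Let $K$ and $\pi$ be as in the introduction, with all $a_v\neq0$, and let $D=\bigotimes_{v\mid p}D_v$.

\begin{lemma}\label{lem:linked}
If $v$ and $v'$ are linked and $k_v=k_{v'}$, then $t_v=t_{v'}$. If $K$ is a CM field, then distinct places are not linked.
\end{lemma}

\begin{proof}
Some power of the $p$-adic avatar of any algebraic Hecke character factors through $\cG_K$. So its infinity type has the same exponent at linked places. For the central character of $\pi$, the exponent at $v$ is $2t_v-k_v$, up to a global sign. This proves the first claim. If $K$ is CM, then for each $v$ there is an algebraic Hecke character with exponent $1$ at $v$, exponent $-1$ at $\overline v$, and exponent $0$ elsewhere. This proves the second.
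\end{proof}

For $n\geq1$, let $S$ consist of $n$ copies of each place $v\mid p$, and let $E_n\subset D^{\otimes n}$ be the space $E$ of \S\ref{sec:statement}. By the lemma, Theorem \ref{thm:rigid} applies to $E_n$.

Now let $F/K$ be abelian of degree $n$, with $p$ split completely in $F$ and $\pi_F$ cuspidal. The characters $\eta$ of $\mathrm{Gal}(F/K)$ are trivial above $p$, so each $\pi\otimes\eta$ has the same local data as $\pi$. At $w\mid v$, the local datum of $\pi_F$ is that of $\pi$ at $v$. Number the characters $\eta$, and the places above each $v$. Then $L_p(\pi_F,-)$ and the convolution of the $L_p(\pi\otimes\eta,-)$ are both defined on $D^{\otimes n}$. For a sign $\eps$ of $K$, put
\[
c^\eps=\Big(\prod_\eta\Omega^\eps_{\pi\otimes\eta}\Big)\Big/\ \Omega_{\pi_F}^{\eps\circ N_{F/K}} .
\]

\begin{theorem}\label{thm:artin}
On $E_n$, and on all continuous characters of $\cG_K$ of sign $\eps$,
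\[
(N_{F/K})_*L_p(\pi_F,-)=c^\eps\cdot L_p(\pi\otimes\eta_1,-)*\dots*L_p(\pi\otimes\eta_n,-).
\]
\end{theorem}

\begin{proof}
Let $\cL$ be the $\eps$-part of the difference of the two sides. It is of type $D^{\otimes n}$, by Theorem \ref{thm:Lp} and Lemma \ref{lem:ops}. Let $\chi$ be a finite order character of sign $\eps$ that is ramified at all $v\mid p$. The component of $\chi\circ N_{F/K}$ at $w\mid v$ is $\chi_v$. So the local factors in \eqref{eq:interp} are the same on the two sides. Complex Artin formalism gives
\[
L\big(\pi_F\otimes(\chi\circ N_{F/K}),1/2\big)=\prod_\eta L(\pi\otimes\eta\chi,1/2).
\]
Thus $\cL_e(\chi)=0$ for all $e\in D^{\otimes n}$. By Theorem \ref{thm:rigid}, $\cL$ vanishes on $E_n$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
For equivalent places $v,v'$, the identification $D_v\cong D_{v'}$ matches $\varphi_v/a_v$ with $\varphi_{v'}/a_{v'}$. So if $e$ is the eigenvector of a balanced refinement, then $e^{\otimes n}\in E_n$. Theorem \ref{thm:A} is Theorem \ref{thm:artin} at this vector. If $K=\Q$ and $\pi$ is non-ordinary, then $E_n=\Sym^nD$, which gives Theorem \ref{thm:B}.

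For Theorem \ref{thm:C}, apply Theorem \ref{thm:rigid} with $n=1$ to the difference of the two maps. If $K$ is $\Q$ or a CM field, then $E_1=D$ by Lemma \ref{lem:linked}.
\end{proof}

\begin{remark}\label{rem:zero}
The condition $a_w\neq0$ cannot be dropped from Theorem \ref{thm:rigid}. Take $K=\Q$ and $a_p=0$, so that $\varphi^2$ is scalar, and let $e$ span $\Fil_p$. Condition (V) says that $\mu_e$ vanishes at the relevant characters of even conductor exponent, and $\mu_{\varphi e}$ at those of odd conductor exponent. Pollack's half-logarithms \cite{Pol} give distributions $\lambda^+$ and $\lambda^-$ of order $(k+1)/2$ with these zeros, and with $\lambda^+*\lambda^-\neq0$. Define $\mu$ and $\mu'$ by
\[
(\mu_e,\mu_{\varphi e})=(\lambda^+,0),\qquad(\mu'_e,\mu'_{\varphi e})=(0,\lambda^-).
\]
Then $\mu*\mu'$ is of type $D\otimes D$, and vanishes at every ramified finite order character. But it is non-zero on the symmetric tensor $e\otimes\varphi e+\varphi e\otimes e$. This is a limit of the method, and not a counterexample to Artin formalism.
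\end{remark}

\end{document}
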